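\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\bL}{\bar L}
\newcommand{\bV}{\bar V}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Adjacent diamonds in thin Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B70; secondary 17B50, 17B65, 20E18}
\keywords{Graded Lie algebra, thin Lie algebra, Lie algebra of maximal class, covering property, pro-$p$ group}

\begin{abstract}
The two-dimensional homogeneous components of a thin Lie algebra are called \emph{diamonds}.
Over any field of characteristic different from two and three, we classify the infinite-dimensional thin Lie algebras having two adjacent diamonds.
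Each of them is a subalgebra of an essentially unique graded Lie algebra of maximal class over a quadratic extension.
This completes the classification of thin Lie algebras with second diamond in degree three over those fields.
In characteristic three we prove a modified statement, and find new algebras.

We also show that, over a finite field, every finitely generated, infinite-dimensional graded Lie algebra with the covering property is thin or of maximal class over some extension field.
Both results have consequences for pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L=\bigoplus_{i\ge1}L_i$ be an infinite-dimensional graded Lie algebra, generated by $L_1$, over a field $\F$ of characteristic $p\ge0$.
It has the \emph{covering property} if $[u,L_1]=L_{i+1}$ for every $i$ and every nonzero $u\in L_i$.
If this holds and $\dim L_1=2$, then all components have dimension one or two, and the latter are called \emph{diamonds}.
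The algebra has \emph{maximal class} if $L_1$ is its only diamond, and is \emph{thin} otherwise.
Algebras of maximal class were classified in~\cite{CMN,CN} for $p$ odd, and for $p=0$ there is just one, which is metabelian.

The classification problem for thin Lie algebras is divided according to the degree $k$ of the second diamond.
For $p\neq2$ this is $3$, $5$, $q$ or $2q-1$, where $q$ is a power of $p$ \cite{CMNS,AviJur}.
For $p=0$ or $p>5$ there is a single algebra with $k=5$ \cite{CMNS}.
The algebras with $k=q>5$ and $p>3$ are the \emph{Nottingham algebras}.
Their classification, to which~\cite{AviMat} contributed one of the last steps, was completed by Avitabile, Caranti and Mattarei~\cite{ACM}.

The calculations for $k>3$ depend on a nonzero element of $L_1$ centralizing $L_2$, whose presence also keeps the diamonds apart~\cite{Mat}.
There is no such element when $k=3$, and this case was settled in~\cite{CMNS} only under the additional hypothesis $\dim L_4=1$.
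That hypothesis excludes many algebras.
Gavioli, Monti and Young~\cite{GMY} showed that the metabelian thin algebras correspond to the quadratic extensions of $\F$, and have diamonds in all degrees except two.
Avitabile, Caranti, Gavioli, Monti, Newman and O'Brien~\cite{ACGMNO} generalized those examples as follows.

Let $M$ be an algebra of maximal class over a quadratic extension $\E$ of $\F$.
Let $V$ be an \emph{$\F$-form} of $M_1$, that is, the $\F$-span of an $\E$-basis, and let $L(M,V)$ be the $\F$-subalgebra generated by $V$.
Call $V$ \emph{admissible} if it meets each two-step centralizer $C_{M_1}(M_i)$, for $i\ge2$, trivially.
According to~\cite[Theorem~4]{ACGMNO}, the algebra $L(M,V)$ is thin exactly when $V$ is admissible, and then it has diamonds in all degrees except two.
For $p>0$ this gives uncountably many algebras.

A conditional converse is also proved in~\cite{ACGMNO}.
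It assumes that all components except $L_2$ are diamonds, and that the endomorphisms of degree zero of the $L$-module $L^3=\bigoplus_{i\ge 3}L_i$ form a quadratic extension of $\F$.
Our main result shows that both assumptions follow from a single occurrence of two \emph{adjacent} diamonds $L_i$ and $L_{i+1}$.

\begin{theorem}\label{thm:main}
Let $p\neq2,3$.
The thin Lie algebras over $\F$ with two adjacent diamonds are precisely the algebras $L(M,V)$, where $M$ has maximal class over a quadratic extension of $\F$, and $V$ is an admissible $\F$-form of $M_1$.

Furthermore, $L(M,V)\cong L(M',V')$ if and only if some graded isomorphism $M\to M'$, semilinear with respect to an $\F$-isomorphism of their fields, maps $V$ onto $V'$.
\end{theorem}

Together with~\cite{CMNS} and~\cite{CN}, this classifies the thin algebras with $k=3$ for $p\neq2,3$.
In particular, a thin algebra of characteristic zero is either metabelian or a loop algebra of type $A_1$ or $A_2$ as in~\cite{CMNS}.
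For $p>5$, and in combination with~\cite{ACM}, it accounts for every value of $k$ other than $2q-1$.

Theorem~\ref{thm:main} is false in characteristic three, where we prove the following substitute.
We do not consider adjacent diamonds in characteristic two.

\begin{theorem}\label{thm:three}
Let $p=3$, and let $L$ be a thin Lie algebra in which $L_3$ and $L_4$ are diamonds.
Then $L_i$ is a diamond for all $i\ge3$.
Moreover, $L$ is generated by an $\F$-form of $M_1$ in a graded Lie algebra $M$ over a quadratic extension of $\F$, where $M$ is generated by $M_1$ and $\dim M_i=1$ for $i\ge4$.
Over each finite field of characteristic three other than $\F_3$ there is such an $L$ for which $M$ cannot be taken of maximal class.
\end{theorem}

The covering property has also been studied with no restriction on the number of generators, in the theory of \emph{ideally constrained} Lie algebras~\cite{GM} and of \emph{normally constrained} groups, or groups of obliquity zero~\cite{BS,GMS}.
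Restriction of scalars provides examples with more than two generators.
Over finite fields, of any characteristic, we prove that there are no others.

\begin{theorem}\label{thm:generators}
Let $L$ be an infinite-dimensional graded Lie algebra over a finite field $\F$, generated by its finite-dimensional component $L_1$, and having the covering property.
Then $L$ is a Lie algebra over a finite extension of $\F$, over which it is thin or of maximal class.
\end{theorem}

Say that a pro-$p$ group $G$, with lower central series $(\gamma_i)$, has the covering property if $[g,G]\gamma_{i+2}=\gamma_{i+1}$ for all $i$ and all $g\in\gamma_i\setminus\gamma_{i+1}$.

\begin{theorem}\label{thm:groups}
Let $G$ be an infinite, non-abelian, finitely generated pro-$p$ group with the covering property.
Then, for some $n$, the graded Lie algebra $\bigoplus_i\gamma_i/\gamma_{i+1}$ is thin or of maximal class over $\F_{p^n}$.
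In particular, every lower central factor has order $p^n$ or $p^{2n}$.
If $p>3$, then no two adjacent factors have order $p^{2n}$.
\end{theorem}

Thus, the additional hypothesis made in~\cite{CMNS} for $k=3$ is automatically satisfied by the Lie algebra of an infinite thin pro-$p$ group with $p>3$.

After setting up notation in Section~\ref{sec:setup}, we reduce Theorem~\ref{thm:main} in Section~\ref{sec:split} to the assertion that $L/L^6$ is metabelian.
That assertion is proved in Section~\ref{sec:proof}, using the calculations of Section~\ref{sec:calc}.
Section~\ref{sec:three} deals with characteristic three, and Section~\ref{sec:generators} with Theorems~\ref{thm:generators} and~\ref{thm:groups}.

\section{Thin Lie algebras with second diamond in degree three}\label{sec:setup}

Until the end of Section~\ref{sec:three}, $L$ is a thin Lie algebra and $p\neq2$.
Put $V=L_1$, let $\K$ be an algebraic closure of $\F$, and write $\bL=L\otimes\K$ and $\bV=V\otimes\K$.
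We let noncommutative polynomials in elements of $\bV$ act on $\bL$ from the right, so that $uvv'=[[u,v],v']$.
By the \emph{operator} of an element $w$ we mean a polynomial representing $u\mapsto[u,w]$.
For example, $[v,v']$ has operator $vv'-v'v$.

The algebra $\bL$ need not be thin, but the following consequences of the covering property will suffice.
Every nonzero graded ideal of $L$ has finite codimension.
The centre of $L$ is zero, hence so is that of $\bL$, and so $\bL$ has no nonzero graded ideal of finite dimension.
Finally, if $L_i$ and $L_{i+1}$ are diamonds, then the quadratic form
\[
\Delta_i(v)=\det(\ad v\colon L_i\to L_{i+1}),
\]
defined up to a scalar, is anisotropic on $V$.
Hence it is nondegenerate on $\bV$.

\begin{lemma}\label{lemma:start}
If $p\neq3$ and $L$ has two adjacent diamonds, then $L_3$ and $L_4$ are diamonds.
\end{lemma}

\begin{proof}
A thin algebra with $\dim L_3=1$ has no adjacent diamonds, by~\cite[Corollary~5]{Mat}.
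The case $\dim L_3=2$ and $\dim L_4=1$ is that of~\cite{CMNS}, and we give the short argument over an arbitrary field.
If $z$ spans $L_2$, then $(v,v')\mapsto zvv'$ is a nondegenerate symmetric form, and so $\bV$ has a basis $x,y$ with $zxx=zyy=0$.
The operator $x^3y-3x^2yx+3xyx^2-yx^3$ therefore vanishes, as does the one with $x$ and $y$ interchanged.

Suppose $t$ spans $\bL_{2i}$ and satisfies $txx=tyy=0$ and $txy=tyx=u$.
Then $u$ spans $\bL_{2i+2}$.
Applying the former operator to $t$ and to $ty$ we find $2uxx=0$ and $3u(yx-xy)x=0$.
By symmetry $uyy=0$ and $u(yx-xy)$ is central, whence $uxy=uyx$.
By induction all components of even degree are one-dimensional.
\end{proof}

From now on assume that $L_3$ and $L_4$ are diamonds.
If $z$ spans $L_2$, then $vv'\mapsto zvv'$ maps the symmetric square of $V$ onto $L_4$.
Its kernel is spanned by one element, which is irreducible over $\F$ by the covering property.
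Over a quadratic extension $\E$, that element is a multiple of $ab$, for a basis $a,b$ of $V\otimes\E$ consisting of two conjugate elements.
We redefine $z=[a,b]$, and set
\[
A_i=za^i,\qquad B_i=zb^i,\qquad C=A_2b,\qquad D=B_2a.
\]
Thus $A_1b=B_1a=0$.
The pairs $A_1,B_1$ and $A_2,B_2$ are bases of $\bL_3$ and $\bL_4$, and $A_3,C,D,B_3$ span $\bL_5$.
Note that $C=[A_1,z]$ and $D=[z,B_1]$.
Applying the derivations given by $a$ and $b$ we obtain
\begin{equation}\label{eq:six}
A_3b=2Ca,\qquad B_3a=2Db,\qquad Cb=Da=[A_1,B_1].
\end{equation}
For example, $Ca=[A_2,z]=A_3b-Ca$.
We denote $[A_1,B_1]$ by $G$.

Conjugation over $\F$ shows that a Lie monomial in $a$ and $b$ vanishes if and only if the monomial with $a$ and $b$ interchanged does.
It also shows that neither $a$ nor $b$ centralizes a one-dimensional component of $\bL$.
These two properties persist when $a$ and $b$ are rescaled by elements of $\K^\ast$, as we will occasionally do.

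\section{The associated algebra of maximal class}\label{sec:split}

Most of our work goes into the following result, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:metabelian}
Suppose $p\neq2,3$, and $L_3$ and $L_4$ are diamonds.
Then $C=D=0$, that is, $L/L^6$ is metabelian.
\end{theorem}

These two relations in degree five control the whole algebra, because they produce a pair of commuting ideals.

\begin{prop}\label{prop:split}
Suppose $p\neq2$, $L_3$ and $L_4$ are diamonds, and $C=D=0$.
Let $I$ and $J$ be the ideals of $L\otimes\E$ generated by $A_1$ and $B_1$.
Then $L^3\otimes\E=I\oplus J$, the algebra $M=(L\otimes\E)/J$ has maximal class, and $L\cong L(M,V)$.
\end{prop}

\begin{proof}
Let $I_0$ be the subalgebra generated by all $A_i$ with $i\ge1$.
It is invariant under $a$.
We have $[A_1,z]=0=A_1b$, and
\begin{equation}\label{eq:recursion}
[A_{i+1},z]=[A_i,z]a-[A_i,A_1],\qquad A_{i+1}b=A_iba+[A_i,z].
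\end{equation}
Induction shows that $[A_i,z]$ and $A_ib$ belong to $I_0$.
Hence $I_0$ is an ideal, and $I_0=I$.
Now $B_1$ commutes with $a$, and also with $A_1$ by Equation~\eqref{eq:six}, so it centralizes $I$.
Since the centralizer of an ideal is an ideal, $[I,J]=0$.
Clearly $I+J=L^3\otimes\E$.

The ideals $I$ and $J$ are conjugate, and so $I\cap J$ is defined over $\F$.
Suppose it is nonzero.
Then it has finite codimension, and it is central in $I+J$.
The derived algebra of $I+J$ is thus a finite-dimensional graded ideal, and hence zero.
Now $I$ is spanned by the $A_i$, and Equation~\eqref{eq:recursion} gives $Ib=0$.
Similarly $Ja=0$.
This makes $I\cap J$ central in $L\otimes\E$, a contradiction.

Therefore $I\cap J=0$.
For $i\ge3$ the components $I_i$ and $J_i$ have equal dimensions, with sum $1$ or $2$, so both are one-dimensional.
Thus $M$ has maximal class.
An element of $L\cap J$ is self-conjugate, and so lies in $I\cap J$.
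Hence $L$ embeds in $M$, with image $L(M,V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lemma:start}, Theorem~\ref{thm:metabelian}, Proposition~\ref{prop:split}, and the result of~\cite{ACGMNO} quoted in the Introduction.

For the second assertion we must recover $M$ from $L=L(M,V)$.
Let $\E'$ be the field of $M$, and let $N$ be the kernel of the natural epimorphism $L\otimes\E'\to M$.
Then $N_1=N_2=0$ and $\dim N_i=1$ for $i\ge3$.
An element spanning $C_{M_1}(M_3)$ maps $L_3\otimes\E'$ into $N_4$, and so is a zero of $\Delta_3$.
As $\Delta_3(sa+tb)=st$, we may identify $\E'$ with $\E$.
If $\alpha A_1+\beta B_1$ spans $N_3$, then $N_4$ contains $\alpha A_2$ and $\beta B_2$, whence $\alpha\beta=0$.
So $N$ contains one of the conjugate ideals $I$ and $J$, and equals it by dimensions.
Thus $L$ determines the pair $(M,V)$ up to semilinear isomorphism.
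The converse is clear.
\end{proof}

\section{General calculations in low degrees}\label{sec:calc}

The relation $zab=0$ says that the operator
\[
R=a(2ba-ab)b+b(ba-2ab)a
\]
vanishes on $\bL$.
The operators of $A_2$, $A_3$ and $C$ are, respectively,
\begin{equation}\label{eq:operators}
\begin{gathered}
a^3b-3a^2ba+3aba^2-ba^3,\\
-a^4b+4a^3ba-6a^2ba^2+4aba^3-ba^4,\\
aaabb-3aabab+3abaab-2baaab+3baaba-3babaa+bbaaa.
\end{gathered}
\end{equation}
Those of $B_2$, $B_3$ and $D$ arise by interchanging $a$ and $b$ and changing sign.
Using Equation~\eqref{eq:six} to expand $A_2R$, $B_2R$, $[A_2,A_2]$, $[B_2,B_2]$ and $[A_2,B_2]+[B_2,A_2]$, we obtain five relations in degree eight:
\begin{equation}\label{eq:eight}
\begin{aligned}
Gaa+Ca(4ab-2ba)-A_4bb&=0,\\
Gbb+Db(4ba-2ab)-B_4aa&=0,\\
5Caaa+A_4(ab-3ba)&=0,\\
5Dbbb+B_4(ba-3ab)&=0,\\
Dbaa-Cabb+4G(ab-ba)&=0.
\end{aligned}
\end{equation}

Our first two lemmas describe what happens where a sequence of diamonds ends.

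\begin{lemma}\label{lemma:after}
Suppose $L_{m-1}$ is a diamond and $u$ spans $\bL_m$.
Then
\[
u(2ba-ab)b=0=u(ba-2ab)a.
\]
If also $p\neq3$ and $\dim L_{m+2}=1$, then $uab=uba=0$ and $L_{m+1}$ is a diamond.
\end{lemma}

\begin{proof}
The map $t\mapsto(ta,tb)$ from $\bL_{m-1}$ to $\K u\oplus\K u$ is injective, hence bijective.
So $\bL_{m-1}R=0$ gives the first assertion.
The second follows because $a$ and $b$ act injectively on one-dimensional components.
\end{proof}

\begin{lemma}\label{lemma:end}
Let $p\neq3$.
Suppose $L_{m-2}$ is a diamond, $w$ spans $\bL_m$, and $\bL_{m-2}ab=\bL_{m-2}ba=0$.
Let $t\in\bL_{m-3}$, and write
\[
(taaa,\ tbaa,\ tabb,\ tbbb)=(c_1,c_2,c_3,c_4)w.
\]
Then some linear functional on $\bL_5$ takes the values $c_1,2c_2,3c_3,4c_4$ on $A_3,C,D,B_3$, and vanishes on all elements commuting with $t$.
\end{lemma}

\begin{proof}
The component $L_{m-1}$ is a diamond, for otherwise $\bL_{m-2}$ would be central.
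Because the centre is zero, $t'\mapsto(t'aa,t'bb)$ maps $\bL_{m-2}$ bijectively onto $\K w\oplus\K w$.
So $\bL_{m-2}R=0$ gives $waa=wbb=0$.
By Lemma~\ref{lemma:after} and since $L_{m+2}\neq0$, the elements $wab$ and $wba$ form a basis of $\bL_{m+2}$.

A word of length five annihilates $t$ unless its second and third letters agree and its last two letters differ.
Hence Equation~\eqref{eq:operators} gives
\begin{align*}
[t,A_3]&=c_1w(4ba-ab),&[t,C]&=c_2w(3ba-2ab),\\
[t,D]&=c_3w(2ba-3ab),&[t,B_3]&=c_4w(ba-4ab).
\end{align*}
The required functional is minus the coefficient of $wab$ in $[t,\,\cdot\,]$.
\end{proof}

When the sequence of diamonds continues up to $L_6$, it is convenient to change generators.

\begin{lemma}\label{lemma:table}
Suppose $L_3,\ldots,L_6$ are diamonds, and $C,D$ are not both zero.
After rescaling $a$, for some $\nu\in\K$ with $\nu^2\neq1,9,16$ we have
\begin{equation}\label{eq:five}
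A_3+2D+\nu C=0=B_3+2C+\nu D.
\end{equation}
Both $a$ and $b$ map $\bL_5$ onto $\bL_6$, and $G\neq0$.
With $x=a+b$ and $y=a-b$, there are bases $S,T$ of $\bL_4$, $e,f$ of $\bL_5$ and $g,h$ of $\bL_6$ such that $zxx=zyy=S$, $zxy=zyx=T$, and
\begin{equation}\label{eq:table}
\begin{aligned}
Sx&=(1+\nu)e,&Sy&=(1-\nu)f,\\
Tx&=(3-\nu)f,&Ty&=(3+\nu)e,\\
ex&=(4-\nu)g,&ey&=-h,\\
fx&=h,&fy&=(4+\nu)g.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\bL_5\otimes\bV\to\bL_6$ has dimension two.
By Equation~\eqref{eq:six} there is a nontrivial relation over $\E$ of the form
\[
\lambda(A_3\otimes b-2C\otimes a)-\mu(B_3\otimes a-2D\otimes b)+\nu(C\otimes b-D\otimes a)=0.
\]
By hypothesis $\lambda$ and $\mu$ are not both zero.
Adding the conjugate relation if one of them is zero, we may assume $\lambda\mu\neq0$.
After rescaling $a$ and the relation we have $\lambda=\mu=1$, which gives Equation~\eqref{eq:five}.
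In particular, $2(Ca+Db)=-\nu G$.
Equation~\eqref{eq:table} now follows from Equation~\eqref{eq:six} on setting
\begin{gather*}
S=A_2+B_2,\quad T=A_2-B_2,\quad e=-C-D,\quad f=C-D,\\
g=-G/2,\quad h=Ca-Db.
\end{gather*}
These pairs span the respective components, and so are bases.
At $sx+ty$ we have
\[
\Delta_4=(1+\nu)(3-\nu)s^2-(1-\nu)(3+\nu)t^2,\qquad
\Delta_5=(4-\nu)s^2+(4+\nu)t^2.
\]
Nondegeneracy gives $\nu^2\neq1,9,16$, and $\Delta_5(a)=\Delta_5(b)=2$.
\end{proof}

In the notation of Lemma~\ref{lemma:table} we have $G=-2g$ and
\begin{align*}
2Ca&=\nu g+h,& 2A_4&=(8-\nu^2)g-\nu h,\\
2Db&=\nu g-h,& 2B_4&=(8-\nu^2)g+\nu h.
\end{align*}
Substitute these, with $2a=x+y$ and $2b=x-y$, in Equation~\eqref{eq:eight}.
The sum and difference of the first two relations give Equations~\eqref{eq:E1} and~\eqref{eq:O1} below, those of the next two give~\eqref{eq:E2} and~\eqref{eq:O2}, and the last gives~\eqref{eq:E3}.
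\begin{gather}
(\nu+2)hxx+(\nu-2)hyy=(\nu^2+6\nu-4)gxy+(\nu^2-6\nu-4)gyx,\label{eq:E1}\\
(5+2\nu)hxx+(5-2\nu)hyy=(32-5\nu-4\nu^2)gxy-(32+5\nu-4\nu^2)gyx,\label{eq:E2}\\
hxx+hyy=(\nu+16)gxy+(\nu-16)gyx,\label{eq:E3}\\
(\nu+6)hxy+(\nu-6)hyx=(\nu^2+2\nu-12)gxx+(\nu^2-2\nu-12)gyy,\label{eq:O1}\\
(5+4\nu)hxy+(5-4\nu)hyx=(16-5\nu-2\nu^2)gxx-(16+5\nu-2\nu^2)gyy.\label{eq:O2}
\end{gather}
Equations~\eqref{eq:E1} and~\eqref{eq:E3} together are equivalent to
\begin{equation}\label{eq:hxx}
hxx=(7-2\nu)gxy+(3\nu-9)gyx,\quad hyy=(3\nu+9)gxy-(7+2\nu)gyx,
\end{equation}
and then Equation~\eqref{eq:E2} reads $6(\nu^2-\nu-8)gxy=6(\nu^2+\nu-8)gyx$.
If $p\neq3$, these two coefficients are not both zero, and so for some $\xi\in\bL_8$ we have
\begin{equation}\label{eq:xi}
\begin{aligned}
gxy&=(\nu^2+\nu-8)\xi,& hyy&=(\nu-1)(\nu+4)^2\xi,\\
gyx&=(\nu^2-\nu-8)\xi,& hxx&=(\nu+1)(\nu-4)^2\xi.
\end{aligned}
\end{equation}

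\section{Proof of Theorem~\ref{thm:metabelian}}\label{sec:proof}

Throughout this section $p\neq2,3$.
We first show that $L_5$ and $L_6$ are diamonds, and then that the situation of Lemma~\ref{lemma:table} cannot occur.

\subsection{Proving that $L_5$ is a diamond}\label{subsec:five}

Whenever $\bL_6$ is spanned by a single element $u$, we write
\[
(A_4,\ Ca,\ G,\ Db,\ B_4)=(\alpha,\gamma,\eta,\delta,\beta)u,
\]
and $P=uaa$, $X=uab$, $Y=uba$, $Q=ubb$.
These four elements span $\bL_8$, and Equation~\eqref{eq:eight} becomes
\begin{gather}
\eta P+\gamma(4X-2Y)=\alpha Q,\qquad \eta Q+\delta(4Y-2X)=\beta P,\label{eq:B1}\\
5\gamma P+\alpha(X-3Y)=0,\qquad 5\delta Q+\beta(Y-3X)=0,\label{eq:B2}\\
\delta P-\gamma Q+4\eta(X-Y)=0.\label{eq:B3}
\end{gather}

Suppose $\dim L_5=1$.
If $L_6$ were a diamond, Equation~\eqref{eq:six} would force $A_3,C,D,B_3$ to vanish.
Hence $\dim L_6=1$, and after rescaling $a$ we may assume that $a$ and $b$ act alike on $\bL_5$.
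Then Equation~\eqref{eq:six} gives
\begin{equation}\label{eq:dim5}
A_3=B_3=2C=2D.
\end{equation}
Taking $u=G$ we have $\alpha=\beta=2$ and $\gamma=\eta=\delta=1$.
Equations~\eqref{eq:B1}--\eqref{eq:B3} yield
\begin{align*}
P+Q&=2(X+Y),&5(P+Q)&=4(X+Y),\\
P-Q&=-2(X-Y),&P-Q&=-4(X-Y).
\end{align*}
Hence $L_8=0$, a contradiction.

\subsection{Proving that $L_6$ is a diamond}\label{subsec:six}

Suppose $\dim L_6=1$, and keep the above notation.
The map $t\mapsto(ta,tb)$ identifies $\bL_5$ with $\K^2$, in such a way that
\begin{equation}\label{eq:coordinates}
A_3=(\alpha,2\gamma),\quad C=(\gamma,\eta),\quad D=(\eta,\delta),\quad B_3=(2\delta,\beta).
\end{equation}
Consequently,
\begin{equation}\label{eq:Delta}
\Delta_4(sa+tb)=(\alpha\delta-2\gamma\eta)s^2+(\alpha\beta-3\gamma\delta-\eta^2)st+(\beta\gamma-2\delta\eta)t^2.
\end{equation}

By conjugation, $\gamma=0$ if and only if $\delta=0$.
If both vanish then $\alpha\beta\neq\eta^2$, and Equation~\eqref{eq:B1} gives $P=Q=0$.
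Equations~\eqref{eq:B2} and~\eqref{eq:B3} then make $X$ and $Y$ linearly dependent, and Lemma~\ref{lemma:after} leads to $L_8=0$.
So $\gamma\delta\neq0$, and by rescaling $a$ and $u$ we may assume $\gamma=\delta=1$.
Equation~\eqref{eq:B1} now gives
\[
6X=(\beta-2\eta)P+(2\alpha-\eta)Q,\qquad 6Y=(2\beta-\eta)P+(\alpha-2\eta)Q.
\]

If $L_8$ is a diamond then $P$ and $Q$ are independent.
Equation~\eqref{eq:B3} gives $2\eta(\alpha+\eta)=3=2\eta(\beta+\eta)$, whence $\alpha=\beta$.
Equation~\eqref{eq:B2} gives $\alpha(5\alpha-\eta)=30$ and $\alpha(\alpha-5\eta)=0$.
Since $\alpha=0$ forces $p=5$, we have $\alpha=5\eta$ in any case, and so $4\eta^2=1$.
But then $\Delta_4$ has discriminant $(24\eta^2-3)^2-36\eta^2=0$, which is impossible.

Thus $\dim L_8=1$, and $X=Y=0$ by Lemma~\ref{lemma:after}.
Equations~\eqref{eq:B1}--\eqref{eq:B3} give $P=Q$, $\alpha=\beta=\eta$, and $p=5$.
We have to follow this configuration up to degree fourteen.

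Put $v=P=Q$.
From $uR=0$ and $[C,C]=0$, the latter expanded by Equation~\eqref{eq:operators}, we find
\[
vaa=vbb=2\eta(vab+vba).
\]
Put $v_1=vaba$ and $v_2=vbab$.
Lemma~\ref{lemma:after} shows that $L_7$ is a diamond, and then that $vbaa=2v_1$ and $vabb=2v_2$.
Hence
\[
vaaa=vbba=\eta v_1,\qquad vaab=vbbb=\eta v_2.
\]
Equation~\eqref{eq:operators} now gives
\begin{gather*}
[u,C]=\eta v_1-v_2,\qquad [ua,C]=3v_1b+\eta v_2b,\\
[ub,C]=3\eta(v_1b+v_2a)-v_1a.
\end{gather*}
Since $Ca$ and $Cb$ are multiples of $u$, we obtain
\begin{align*}
0&=vR=\eta(v_1a-v_2b)+2v_1b-2v_2a,\\
0&=[u,Ca]=\eta(v_1a-v_2b)-3v_1b-v_2a,\\
0&=[u,Cb]=v_1a-v_2b-2\eta v_1b-3\eta v_2a.
\end{align*}
The first two equations give $v_2a=0$, and then $v_1b=0$ by conjugation.
By the third, $w=v_1a=v_2b$ spans $\bL_{12}$.

The pair $(a,b)$ maps $vab$ to $(v_1,2v_2)$ and $vba$ to $(2v_1,v_2)$.
So $L_{10}$ is a diamond, annihilated by $ab$ and $ba$, and Lemma~\ref{lemma:end} applies with $m=12$.
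By Equation~\eqref{eq:coordinates} we have $2C-B_3=\eta(A_3-D)$, and hence
\[
4c_2-4c_4=\eta(c_1-3c_3).
\]
For $t=vb$ we have $(c_1,c_2,c_3,c_4)=(2,\eta,1,\eta)$, which gives $\eta=0$.
For $t=va$ we have $(\eta,1,\eta,2)$, which gives $\eta^2=2$.
This contradiction proves that $L_6$ is a diamond.

\subsection{The case where $L_7$ or $L_8$ is not a diamond}

In the rest of the section we suppose for a contradiction that $C$ and $D$ are not both zero, so that Lemma~\ref{lemma:table} applies.

Suppose $\dim L_7=1$ and $\dim L_8=2$.
The expressions for $hxx$ and $hyy$ in Equation~\eqref{eq:xi} show that $\xi\in\bL_7x\cap\bL_7y=0$.
Hence $gxy=gyx=0$.
As $x$ and $y$ act injectively on $\bL_7$, the element $g$ is central, which is impossible.

Suppose $\dim L_8=1$ and $\dim L_9=2$.
In any relation of degree nine the terms ending in $a$ and those ending in $b$ vanish separately, and that last letter may be cancelled.
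Thus $\bL_5R=0$ gives $\bL_5a(2ba-ab)=0=\bL_5b(ba-2ab)$.
Since $\bL_5a=\bL_5b=\bL_6$, we get $\bL_6ab=\bL_6ba=0$.
Lemma~\ref{lemma:end}, with $m=8$ and $t=C$, now gives $Gaa=Cbaa=0$, because $C$ commutes with itself.
By conjugation $Gbb=0$.
Hence $G\bV\bV=0$, contradicting $G\neq0$.

Finally, suppose $\dim L_8=\dim L_9=1$.
Lemma~\ref{lemma:after} with $m=7$ shows that $L_7$ must be a diamond, and then with $m=8$ that $L_{10}$ is a diamond.
So relations of degree ten split according to their last letter.
From $GR=0$ and $[C,C]=0$ we get
\[
Gaab=2Gaba,\qquad G(3aab-3aba+baa)=0.
\]
Hence $G(3ab+ba)a=0$, and so $G(3ab+ba)=0$.
Symmetrically $G(3ba+ab)=0$, whence $Gab=Gba=0$.
Now $Gaab=0$ gives $Gaa=0$, and similarly $Gbb=0$.
This is the same contradiction as before.

\subsection{If $L_7$ and $L_8$ are diamonds then $\nu^2$ equals $0$ or $10$}\label{subsec:nu}

The form $\Delta_7$ has two distinct isotropic lines $\K(tx-sy)$.
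For each of them choose a nonzero functional $\varphi$ on $\bL_8$ such that
\begin{equation}\label{eq:phi}
t\,\varphi(ux)=s\,\varphi(uy)\qquad\text{for all $u\in\bL_7$.}
\end{equation}
Because $\bL_7\bV=\bL_8$, these two functionals are independent.

If $t=0$, then $\varphi(hyy)=0$, and so $\varphi(\xi)=0$.
Thus $\varphi$ vanishes on all eight monomials in Equations~\eqref{eq:E1}--\eqref{eq:O2} except possibly $gxx$ and $hyx$, and not on both of those.
Taking the determinant of Equations~\eqref{eq:O1} and~\eqref{eq:O2} we find $\kappa(\nu)=0$, where
\[
\kappa(\nu)=\nu^3+5\nu^2-6\nu-18.
\]
Similarly, $s=0$ implies $\kappa(-\nu)=0$.
These cannot both occur, because $\nu^3=6\nu$ and $5\nu^2=18$ are incompatible for $p\neq2,3$.

So $st\neq0$ for at least one of our functionals.
Equations~\eqref{eq:xi} and~\eqref{eq:phi} express its values on all eight monomials as multiples of $\varphi(\xi)$, which is therefore nonzero.
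Substituting these values in Equations~\eqref{eq:O1} and~\eqref{eq:O2} we obtain
\[
\sigma(\nu)s^2+\sigma(-\nu)t^2=0,\qquad \tau(\nu)s^2-\tau(-\nu)t^2=0,
\]
where $\sigma(\nu)=\nu^3+8\nu^2+18\nu$ and $\tau(\nu)=\nu^4+8\nu^3+12\nu^2-24\nu-24$.
As $\nu\sigma(\nu)-\tau(\nu)=6(\nu+2)^2$, it follows that
\begin{equation}\label{eq:st}
(\nu+2)^2s^2=(\nu-2)^2t^2,
\end{equation}
and then
\[
0=\sigma(\nu)(\nu-2)^2+\sigma(-\nu)(\nu+2)^2=8\nu^2(\nu^2-10).
\]
Thus $\nu^2$ is $0$ or $10$.
Correspondingly, $\kappa(\nu)\kappa(-\nu)$ equals $2^2 3^4$ or $2^5 3^3$.
Hence both functionals have $st\neq0$, and satisfy Equation~\eqref{eq:st}.

\subsection{Excluding the two remaining values of $\nu^2$}

Define $e_0,f_0\in\bL_7$ by $hy=(\nu-1)(\nu+4)^2e_0$ and $hx=(\nu+1)(\nu-4)^2f_0$.
Then $e_0y=f_0x=\xi$.
Neither $x$ nor $y$ is isotropic for $\Delta_7$, so both act injectively on $\bL_7$, and Equation~\eqref{eq:xi} gives
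\[
gx=(\nu^2+\nu-8)e_0,\qquad gy=(\nu^2-\nu-8)f_0.
\]
Also $(\nu+2)^2e_0x=(\nu-2)^2f_0y$, because by Equations~\eqref{eq:phi} and~\eqref{eq:st} both functionals of Subsection~\ref{subsec:nu} agree on the two sides.

Set $(e',f')=(-2e_0,-2f_0)$ if $\nu=0$, and $(e',f')=\bigl((3+\nu)e_0,(3-\nu)f_0\bigr)$ otherwise.
Put $c=8+\nu^2$, which is $8$ or $18$.
In both cases the above relations take the following form, for a suitable basis $S',T'$ of $\bL_8$:
\begin{equation}\label{eq:mirror}
\begin{aligned}
gx&=(4-\nu)e',&gy&=(4+\nu)f',\\
hx&=-cf',&hy&=ce',\\
e'x&=(1+\nu)S',&e'y&=(3+\nu)T',\\
f'x&=(3-\nu)T',&f'y&=(1-\nu)S'.
\end{aligned}
\end{equation}

The relation $zxx=zyy$ says that the operator
\[
R'=(xxx-3yyx+3yxy-xyy)y+(yyy-3xxy+3xyx-yxx)x
\]
vanishes.
Equations~\eqref{eq:table} and~\eqref{eq:mirror} give
\[
eR'=24(2+\nu)(S'y-T'x),\qquad fR'=24(2-\nu)(S'x-T'y).
\]
As $\nu^2\neq4$, the component $\bL_9$ is spanned by $u=S'x=T'y$ and $v=S'y=T'x$.
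Next,
\[
gR'=8\bigl((2+\nu)uy+(2-\nu)vx\bigr),\qquad hR'=8c(ux-vy).
\]
So we may write $ux=vy=w$, $uy=(\nu-2)w'$ and $vx=(\nu+2)w'$.

Let $Z=xy-yx$.
Since $zxZ=Sy-Tx=-2f$, the operator of $f$ is a nonzero multiple of $ZZx-2ZxZ+xZZ$.
We have
\[
fZ=2(\nu^2-4)e',\quad e'Z=-2v,\quad hZ=-2cS',\quad S'Z=-4w',
\]
and hence $[f,f]=0$ gives
\[
0=f(ZZx-2ZxZ+xZZ)=4(3\nu^3+4\nu^2-12\nu+8)w'.
\]
Symmetrically, $[e,e]=0$ gives the same equation with $-\nu$ in place of $\nu$.
Adding them we get $32(\nu^2+2)w'=0$, and so $w'=0$.

Thus $w$ spans $\bL_{10}$, and
\[
S'xx=S'yy=T'xy=T'yx=w,\qquad S'xy=S'yx=T'xx=T'yy=0.
\]
In terms of $a$ and $b$ this says that $\bL_8ab=\bL_8ba=0$, and
\[
S'aa=S'bb=T'aa=-T'bb=w/2.
\]
Apply Lemma~\ref{lemma:end} with $m=10$ and $t=e'$.
We have $c_1=(2+\nu)/2$ and $c_2=c_3=-1/2$.
The relation $A_3+2D+\nu C=0$ gives
\[
0=c_1+6c_3+2\nu c_2=-(4+\nu)/2,
\]
contrary to $\nu^2\neq16$.
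This completes the proof of Theorem~\ref{thm:metabelian}, and hence of Theorem~\ref{thm:main}.

\section{Adjacent diamonds in characteristic three}\label{sec:three}

In this section $p=3$, and we prove Theorem~\ref{thm:three}.
By Proposition~\ref{prop:split} we may assume that $C$ and $D$ are not both zero.

\subsection{Proving that $L_5$ and $L_6$ are diamonds}

If $\dim L_5=1$, then Equation~\eqref{eq:dim5} holds as before, and makes $A_2+B_2$ central.
So $L_5$ is a diamond.

Suppose $\dim L_6=1$, and use the notation of Subsections~\ref{subsec:five} and~\ref{subsec:six}.
By Lemma~\ref{lemma:after} the element $X+Y$ is central, and so $Y=-X$.
Equations~\eqref{eq:B1}--\eqref{eq:B3} become
\[
\eta P=\alpha Q,\quad \eta Q=\beta P,\quad \alpha X=\gamma P,\quad \beta X=-\delta Q,\quad \eta X=\delta P-\gamma Q.
\]
If $P=Q=0$, then $X\neq0$ and $\alpha=\beta=\eta=0$.
Otherwise $P$ and $Q$ are both nonzero by conjugation, and we find $\alpha\beta=\eta^2$ and $\alpha\delta+\gamma\eta=\beta\gamma+\delta\eta=0$.
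In either case Equation~\eqref{eq:Delta} gives $\Delta_4=0$, a contradiction.

\subsection{A pair of commuting ideals}

Now Lemma~\ref{lemma:table} applies, with $\nu\neq0,\pm1$.
Equations~\eqref{eq:O1}, \eqref{eq:O2} and~\eqref{eq:hxx} amount to
\[
hvx=(\nu+1)gvy,\qquad hvy=(\nu-1)gvx\qquad\text{for all $v\in\bV$.}
\]
Choose $\rho$ with $\rho^2=(\nu-1)/(\nu+1)$, and put
\begin{gather*}
x_\pm=x\mp\rho y,\qquad y_\pm=y\mp\rho x,\\
S_\pm=\nu S\pm\rho(1+\nu)T,\qquad e_\pm=e\mp\rho f,\qquad h_\pm=h\pm\rho(1+\nu)g.
\end{gather*}
The four elements $x_\pm,y_\pm$ are pairwise independent, because $\rho^2\neq0,\pm1$.
The above relations and Equation~\eqref{eq:table} give
\begin{equation}\label{eq:pm}
S_\pm\bV=\K e_\pm,\quad S_\pm y_\pm=0,\quad e_\pm\bV=\K h_\pm,\quad e_\pm x_\pm=0,\quad h_\pm\bV y_\pm=0.
\end{equation}
Moreover, $zx_+x_+=zy_+y_+\in\K S_-$.

Let $I$ and $J$ be the ideals generated by $S_+$ and $S_-$, so that $I+J=\bL^4$.
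The isotropic lines of $\Delta_4$ are $\K y_\pm$, with kernels $\K S_\pm$ on $\bL_4$.
Hence $I$ and $J$ are defined over the splitting field $\E'$ of $\Delta_4$, and are conjugate.
By conjugation $y_-$ does not centralize $\bL_7$, and so $J_7=h_-\bV$ is one-dimensional.
It is spanned by $S_-x_+^3$ and $S_-y_+^3$, which are nonzero multiples of $h_-x_+$ and $h_-y_+$.

The operators $x_+^3$ and $y_+^3$ are derivations which annihilate $S_+$.
Their commutators with elements of $\bV$ are multiples of the operator of $S_-$.
Therefore they annihilate $I_n$ provided that $[I_j,S_-]=0$ for all $j<n$.

We prove $[I_n,S_-]=0$ by induction on $n$.
In characteristic three the operator of any element of degree four is a combination of words in $x_+,y_+$ which begin or end with $y_+$, as one sees from the shapes of $R$ and of the operator of $A_2$.
So $[S_+,S_-]=0$ by Equation~\eqref{eq:pm}.
The cases $n=5,6$ follow, because $I_n$ is then spanned by $S_+y_-^{n-4}$, and $S_-y_-=0$.
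For $n\ge7$, $u\in I_{n-3}$ and $v_i\in\bV$, the inductive hypothesis gives
\[
[u,S_-v_3v_2v_1]=-[uv_1v_2v_3,S_-].
\]
As $ux_+^3=uy_+^3=0$, this shows first that $[u,J_7]=0$, and then that $[I_n,S_-]=0$.

Thus $[I,J]=0$, and $x_+^3$ and $y_+^3$ annihilate $I$.
Suppose $I\cap J\neq0$.
As in Proposition~\ref{prop:split}, the ideal $I$ then has finite codimension and $\bL^4$ is abelian.
So $\bL^4x_+^3$ and $\bL^4y_+^3$ are finite-dimensional graded ideals, and hence zero, contradicting $J_7\neq0$.
Therefore $I\cap J=0$, and $\dim I_i=\dim J_i=1$ for $i\ge4$.
As before, $L$ embeds in the quotient $M$ of $L\otimes\E'$ by $J\cap(L\otimes\E')$, which has the required properties.

\subsection{Examples}

Let $\F$ be finite with $|\F|>3$, and let $\E$ be its quadratic extension, with conjugation $t\mapsto\bar t$ and norm $N$.
On an $\E$-space $U$ with basis $u_1,u_2,\ldots$ define operators $x$ and $y$ by
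\[
(u_ix,u_iy)=\begin{cases}(0,u_{i+1})&\text{if $i\equiv1\pmod 3$,}\\ (u_{i+1},0)&\text{otherwise.}\end{cases}
\]
With $z=[x,y]$ we have $[z,x]\neq0$ and $[z,y]=[[z,x],x]=0$.
In the split extension of the abelian algebra $U$ by the Lie algebra generated by these operators, let $M$ be generated by $x$ and $y'=y+u_1$.
Then $[x,y']=z$ and $zy'=u_3$, and
\[
z(sx+ty')(s'x+t'y')=(st'+ts')u_4.
\]
So $\dim M_3=2$, and $M_i=\E u_i$ for $i\ge4$.

As $\zeta$ ranges over the elements of trace zero, $1+N(\zeta)$ takes $(|\F|+1)/2<|\F|-1$ values.
Choose $\lambda\in\E^\ast$ whose norm is not one of them, and consider the $\F$-form
\[
V=\{(t+\lambda\bar t)x+ty':t\in\E\}.
\]
The slope $\zeta=s/t$ of a nonzero element $sx+ty'$ of $V$ satisfies $N(\zeta-1)=N(\lambda)$.
If $\zeta$ and $-\zeta$ were both slopes, then $\zeta$ would have trace zero and $N(\lambda)=1+N(\zeta)$.
Hence, for all nonzero $v,v'\in V$, we have $zvv'\neq0$, and also $u_iv\neq0$ since no slope is zero.

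It follows that $V$ generates a thin $\F$-algebra $L$, with $\dim L_3=2$ and $L_i=M_i$ for $i\ge4$.
Here $[L_3,L_2]\neq0$, because $[u_3,z]=u_5$.
In an algebra of maximal class of odd characteristic the components of degrees two and three commute~\cite{CMN}.
So $L$ does not arise from such an algebra, and Theorem~\ref{thm:three} is proved.

\section{Algebras and groups with any number of generators}\label{sec:generators}

The first step in the following proof, the equality $\dim L_1=2\dim L_2$, is a standard argument from the theory of Camina groups~\cite{Mac}, see also~\cite{BS}.
That theory does not by itself provide a field, because a Camina group of class three need not have a Heisenberg group as its quotient of class two~\cite{Lew}.
We obtain the field from $L_4\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
Put $V=L_1$ and $W=L_2$.
Suppose that $V$ and $W$ are vector spaces over a finite extension $\E$ of $\F$, and that the product $V\times V\to W$ is $\E$-bilinear.
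We claim that $L$ is then an $\E$-algebra.
Indeed, $V\otimes_\F\E$ is the direct sum of the subspaces $V_\sigma$ on which each $\lambda\in\E$ acts as $\sigma(\lambda)$, for $\sigma$ in the Galois group, and distinct $V_\sigma$ commute.
They generate commuting ideals with sum $L\otimes\E$, and this sum is direct as the centre is zero.
Let $\lambda$ act as $\sigma(\lambda)$ on the ideal generated by $V_\sigma$.
The product is bilinear for this action.
The action preserves $V$, and hence $L$, proving the claim.

Replace $\F$ with an extension of largest degree over which $L$ is a graded Lie algebra.
Then any field $\E$ as above equals $\F$, and we must show $\dim V=2$.

Let $d=\dim V$ and $n=\dim W$.
By the covering property each nonzero functional on $W$ gives a nondegenerate alternating form on $V$.
The Pfaffian is thus a form of degree $d/2$ in $n$ variables with no nontrivial zero, and $n\le d/2$ by the Chevalley--Warning theorem.
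For a nonzero functional $f$ on $L_3$, put
\[
A_f=\{v\in V:f([W,v])=0\}.
\]
By the covering property $A_f$ has codimension $n$.
For $v,v'\in A_f$ the Jacobi identity gives $f([[v,v'],V])=0$, and so $[v,v']=0$.
Hence $A_f$ is abelian, and $d-n\le d/2$.
Therefore $d=2n$.

The centralizer in $V$ of a nonzero element of $V$ has dimension $n$, so $A_f$ is the centralizer of each of its nonzero elements.
In particular, distinct subspaces $A_f$ meet trivially, and each $v\notin A_f$ maps $A_f$ bijectively onto $W$.

\emph{Case 1: all $A_f$ equal one subspace $A$.}
Then $[W,A]=0$, and $[W,v]=L_3$ for each $v\notin A$.
Suppose $\dim L_3<n$.
Each $w\in W$ then commutes with some $v\notin A$, and hence with $[A,v]=W$.
So $wvv'=wv'v$ for all $w\in W$ and $v,v'\in V$.
Each $v\in V$ centralizes some nonzero $w\in W$, and therefore also $[w,V]=L_3$.
This contradicts $L_4\neq0$.
Thus each $v\notin A$ maps $W$ bijectively onto $L_3$.

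Fix $v_0\notin A$, and for $v\in V$ define an endomorphism $\varphi_v$ of $W$ by $(av_0)\varphi_v=av$, for $a\in A$.
Since $avv'=av'v$, we have $wv=(w\varphi_v)v_0$, and then $\varphi_v\varphi_{v'}=\varphi_{v'}\varphi_v$.
The $\varphi_v$ form an $n$-dimensional space whose nonzero elements are invertible.
They generate a commutative algebra acting irreducibly on $W$, which is a field $\E$ of degree $n$, and so equals that space.
The map $v\mapsto(\varphi_v,[v,v_0])$ identifies $V$ with $\E\oplus W$.
The Jacobi identity for $v,v',v_0$ gives
\[
[v,v']=[v,v_0]\varphi_{v'}-[v',v_0]\varphi_v,
\]
which is $\E$-bilinear.
Hence $\E=\F$ and $n=1$.

\emph{Case 2: there are distinct subspaces $A=A_f$ and $B=A_g$.}
Then $V=A\oplus B$.
The subspace $A_{f+g}$ differs from both, so it equals $\{a+a':a\in A\}$ for some isomorphism $a\mapsto a'$ of $A$ onto $B$.
As it is abelian, the product $a_1\circ a_2=[a_1,a_2']$ is commutative.
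This product has no zero divisors, and $a\circ A=W$ for $a\neq0$.
As $A$ and $B$ are abelian, both $[a_1\circ a_2,a_3]$ and $[a_1\circ a_2,a_3']$ are symmetric in $a_1,a_2,a_3$.

The pairing $\langle w,a\rangle=g([w,a])$ between $W$ and $A$ is perfect.
Consider the symmetric trilinear form $\Phi(a_1,a_2,a_3)=\langle a_1\circ a_2,a_3\rangle$, and let $\E$ be its centre in the sense of Harrison~\cite{Har}.
This is the set of endomorphisms $\theta$ of $A$ such that $\Phi(a_1,a_2,\theta a_3)$ is symmetric or, equivalently, $\theta a_1\circ a_2=a_1\circ\theta a_2$.
For $\theta,\theta'\in\E$ we have
\[
\Phi(\theta\theta'a_1,a_2,a_3)=\Phi(a_1,\theta a_2,\theta'a_3)=\Phi(\theta'\theta a_1,a_2,a_3),
\]
so $\E$ is a commutative algebra.
Its nonzero elements are injective, because $\circ$ has no zero divisors, and so $\E$ is a field.
Let it act on $B$ through $a\mapsto a'$, and on $W$ by transposition.
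The product $V\times V\to W$ is then $\E$-bilinear, whence $\E=\F$.

For any functional $\chi$ on $L_3$, each of $\chi([w,a])$ and $\chi([w,a'])$ has the form $\langle w,\theta a\rangle$ with $\theta\in\E=\F$.
So there are $c,c'\in L_3$, with $c\neq0$, such that
\[
[w,a]=\langle w,a\rangle c,\qquad [w,a']=\langle w,a\rangle c'.
\]
Suppose $n>1$.
Since $A$ is abelian, $\langle w,a_1\rangle[c,a_2]=\langle w,a_2\rangle[c,a_1]$, which forces $[c,A]=0$.
The same argument for $B$ and $A_{f+g}$ gives $[c',B]=0$ and $[c+c',a+a']=0$.
Hence $[c',a]=-[c,a']$, and $L_4=[c,B]$.
Choose a nonzero functional $\psi$ on $L_4$, and write $\psi([c,a'])=\langle w_0,a\rangle$, where $w_0\neq0$.
Then
\[
\psi([w,a_1\circ a_2])=\langle w,a_1\rangle\langle w_0,a_2\rangle+\langle w,a_2\rangle\langle w_0,a_1\rangle.
\]
For fixed $w$ the left-hand side is a bilinear form on $A$ which is zero or nondegenerate.
If $p$ is odd, taking $w=w_0$ gives a form of rank one, a contradiction.
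If $p=2$, taking $w\notin\F w_0$ gives a nonzero alternating form.
Then the additive map $a\mapsto a\circ a$ is not onto $W$.
But it is injective and $|A|=|W|$, again a contradiction.
Hence $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $L_i=\gamma_i/\gamma_{i+1}$.
If $pL_1\neq0$, the covering property would give $pL_2=L_2$, whence $L_2=0$ and $G$ would be abelian.
So $L=\bigoplus_iL_i$ is a Lie algebra over $\F_p$, and the first assertion follows from Theorem~\ref{thm:generators}.

Let $p>3$, and suppose $L$ has adjacent diamonds over $\F_{p^n}$.
By Theorem~\ref{thm:main} each nonzero $v\in L_1$ acts injectively on $L_i$ for all $i\ge2$.
If $g\in G\setminus\gamma_2$, then $g^p$ lies in $\gamma_2$ and commutes with $g$, and therefore $g^p=1$.

Write the abelian group $H=\gamma_p/\gamma_{2p}$ additively, and let such a $g$ act on it as $1+\delta$, so that $\delta^p=0$.
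Because $(gh)^p=1=g^p$ for all $h\in\gamma_p$, we have
\[
0=\sum_{j=0}^{p-1}(1+\delta)^j=p\bigl(1+\delta r(\delta)\bigr)+\delta^{p-1}
\]
on $H$, for some integer polynomial $r$.
It follows that $\delta^{p-1}=-p$ on $H$, independently of $g$.
Thus the map $\vartheta=(\ad v)^{p-1}\colon L_p\to L_{2p-1}$ is the same for all nonzero $v\in L_1$.
For $\F_p$-independent $v,v'\in L_1$ we obtain
\[
0=p\vartheta=\sum_{\lambda\in\F_p}\bigl(\ad(v+\lambda v')\bigr)^{p-1}=-(\ad v')^{p-1}=-\vartheta.
\]
This contradicts the injectivity of $\vartheta$.
\end{proof}

\end{document}
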